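\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Optimal cooling of many mechanical modes through a shared capacitor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far a group of mechanical modes can be cooled when
they share the same electrodes. Suppose $N$ modes, with damping rate
$\Gamma$ and thermal occupation $n_T$, lie in a band of width $W$ and
are reached through $M$ ports. No circuit, pulse sequence or feedback
loop can bring their mean occupation below
$n_T[1-(1-e^{-\eta})/\eta]$, where $\eta=2\pi\Gamma N/(MW)$, apart from
a factor that tends to one for large $N/M$ at bounded $\eta$. For
equally spaced, equally coupled modes, a driven passive radio frequency
circuit attains this limit, and a single tank circuit comes within
1.5\% of it. For two modes we find the exact optimum of the
time-averaged occupation, closing a factor-of-two gap.
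\end{abstract}

\maketitle

A single mode of a micromechanical resonator can now be prepared close
to its ground state. One way to do this was analyzed classically by
Wineland \emph{et al.}~\cite{wineland06} and then
demonstrated~\cite{brown07}. The resonator forms part of the
capacitance of a driven radio frequency (RF) circuit. The delayed
electric force adds a damping rate $\Gamma'$ to the intrinsic rate
$\Gamma$, which reduces the thermal energy by the factor
$\Gamma/(\Gamma+\Gamma')$. The quantum theory of the process is
known~\cite{marquardt07,wilsonrae07}, and occupations below one have
been reached with microwave circuits~\cite{teufel11,clark17} and with
active feedback~\cite{rossi18}.

It was suggested in \cite{wineland06} that one circuit could cool
several modes. Here the limits are much less well understood. Cooling
deteriorates when two frequencies approach each
other~\cite{genes08,ockeloen19}, and at exact degeneracy there are
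``dark'' combinations of modes that do not couple at
all~\cite{huang23}. Occupations have also been calculated for a
particular feedback loop acting on many modes~\cite{sommer19}. The
closest result to ours is that of Darvishi and
Rodr\'iguez-Lara~\cite{darvishi26}. They derive a lower bound for two
modes under stationary or periodic linearized optical control, and find
that near degeneracy their numerically optimized occupations are about
twice that bound.

In this note we treat any number of modes and allow the controller to
be nonlinear, time dependent and arbitrarily strong. We first derive a
lower bound for $N$ modes, Eq.~(\ref{lower}), and a sharper one for two
modes, Eq.~(\ref{twolower}). We then give passive RF circuits which
show that the first bound is asymptotically exact and that the second
is exact.

Consider $N$ modes with annihilation operators $b_j$, whose angular
frequencies $\omega_j$ lie in an interval of width $W$. They might be
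overtones of one cantilever or the fundamental modes of an array. For
simplicity we give them a common energy damping rate $\Gamma$ and bath
occupation $n_T$. The controller reaches them through $M\le N$ fixed
combinations, or ports,
\begin{equation}
B_i=\sum_{j=1}^N c_{ij}b_j ,\qquad i=1,\dots,M .
\end{equation}
A small electrode facing the tip of a cantilever is one port, since its
capacitance depends only on the tip displacement, which is proportional
to some $B+B^\dagger$. Any other mechanical modes are counted as part
of the controller. We describe intrinsic damping in the usual way for
modes of high quality factor, so that the joint state of modes and
controller obeys
\begin{align}
\dot\rho={\cal L}_t\rho+\sum_j\Bigl\{&-i\omega_j[b_j^\dagger b_j,\rho]
+\Gamma{\cal D}[b_j]\rho\nonumber\\
&+\Gamma n_T\bigl({\cal D}[b_j]+{\cal D}[b_j^\dagger]\bigr)\rho\Bigr\},
\label{master}
\end{align}
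where ${\cal D}[b]\rho=b\rho b^\dagger-\{b^\dagger b,\rho\}/2$. Our
only condition on the generator ${\cal L}_t$ is that its Hamiltonian
and jump operators be built from the $B_i$, the $B_i^\dagger$ and
operators of the controller. This includes the nonlinear capacitive
force with its counter-rotating terms, squeezed inputs, and measurement
followed by feedback. At $t=0$ the modes are in equilibrium and
uncorrelated with the controller.

Let $\mathsf n$ be the matrix with elements
$\mathsf n_{jj'}=\langle b_{j'}^\dagger b_j\rangle$. Its eigenvalues
$\nu_1\le\dots\le\nu_N$ are the occupations of $N$ orthogonal
collective modes, and the mean occupation is
$\bar n=\mathrm{Tr}\,\mathsf n/N$.

The origin of the limit is easy to describe. A signal of bandwidth $W$
delivers about $W/2\pi$ independent complex amplitudes per unit time.
Reading $kM$ modes through $M$ ports should therefore take a time
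$2\pi k/W$, during which the bath refills a mode to
$n_T(1-e^{-2\pi\Gamma k/W})$. This is not yet a proof, because a
noiseless record of any duration contains infinitely many numbers. To
make it one, we will replace the delay by an all-pass filter that
stores exactly $k$ numbers.

We begin by isolating the thermal motion. The second line of
Eq.~(\ref{master}) is the average effect of independent classical
drives $\xi_j(t)$, each a circular Gaussian white noise with
$\mathrm E[\xi_j(t)\xi_j^*(t')]=\Gamma n_T\delta(t-t')$. Likewise, the
initial thermal state is a Gaussian mixture of coherent states with
amplitudes $\beta_j(0)$~\cite{glauber63}. Define
\begin{equation}
\dot\beta_j=-\lambda_j\beta_j+\xi_j,\qquad
\lambda_j=\Gamma/2+i\omega_j .
\label{ou}
\end{equation}
The $\beta_j$ are independent stationary processes of variance $n_T$,
and we extend them to all negative times.

For each realization of the noise, displace $b_j\to b_j+\beta_j(t)$.
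The displaced state $\tilde\rho$ starts with the modes in vacuum. It
obeys the first line of Eq.~(\ref{master}), with $B_i$ replaced by
$B_i+y_i(t)$, where $y_i=\sum_jc_{ij}\beta_j$. Thus $\tilde\rho(t)$
depends on the noise only through the past of the $M$ signals $y_i$.
For any vector $\psi$, the inequality
$\langle O^\dagger O\rangle\ge|\langle O\rangle|^2$ gives
\begin{equation}
\psi^\dagger\mathsf n(t)\psi\ge
\mathrm E\bigl|\psi^\dagger\beta(t)
+\mathrm{Tr}[\tilde\rho(t)\,\psi^\dagger b]\bigr|^2 .
\end{equation}
The right side is the mean square error of some estimate of
$\psi^\dagger\beta(t)$ made from the past of $y$. Therefore, at every
instant,
\begin{equation}
\mathsf n(t)\ge\Sigma ,
\label{floor}
\end{equation}
where $\Sigma$ is the covariance of $\beta(t)$ conditioned on the
entire past of $y$. It does not depend on $t$ or on the controller. A
conditional covariance is a familiar floor for measurement-based
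feedback~\cite{doherty99}; Eq.~(\ref{floor}) also holds when no
measurement is made.

To bound $\Sigma$ we adapt the use of rational functions in eigenvalue
estimates for Lyapunov and Riccati
equations~\cite{penzl00,beckermann17,massei24}. Pass each $\beta_j$
through the causal all-pass filter
\begin{equation}
A(s)=\prod_{l=1}^k\frac{s-p_l^*}{s+p_l},\qquad \mathrm{Re}\,p_l>0,
\end{equation}
where $s$ is the Laplace variable, and call the output $\beta_j'$. The
same filter turns $y_i$ into $y_i'=\sum_jc_{ij}\beta_j'$. Each factor
of $A$ has one internal variable $q$, with
$\dot q=-pq+y_{\rm in}$ and
$y_{\rm out}=y_{\rm in}-2(\mathrm{Re}\,p)q$. These relations imply
$\dot q=p^*q+y_{\rm out}$. Integrating backward, we can recover the
past of $y_{\rm in}$ from the past of $y_{\rm out}$ and the present
value of $q$. Hence the past of $y$ is a linear function of the past of
$\beta'$ and $kM$ further complex variables.

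The error in estimating $\beta$ from $\beta'$ alone can be found
exactly. An all-pass filter does not change a power spectrum, so for
$t'\le t$,
\begin{equation}
\mathrm E[\beta_j'(t)\beta_j'(t')^*]=n_Te^{-\lambda_j(t-t')}.
\end{equation}
Writing $\beta_j'(t')$ as a convolution over earlier values of
$\beta_j$, we also have
\begin{equation}
\mathrm E[\beta_j(t)\beta_j'(t')^*]
=A(\lambda_j^*)^*\,n_Te^{-\lambda_j(t-t')}.
\end{equation}
It follows that $\beta_j(t)-A(\lambda_j^*)^*\beta_j'(t)$ is independent
of the whole past of $\beta'$. These errors are independent for
different $j$ and have variances $n_T(1-r_j)$, where
\begin{equation}
r_j=\prod_{l=1}^k
\left|\frac{\lambda_j-p_l}{\lambda_j+p_l^*}\right|^2 .
\label{rj}
\end{equation}

For jointly circular Gaussian variables, conditioning is an orthogonal
projection. Supplying $kM$ more variables therefore lowers the error
covariance by a matrix of rank at most $kM$. On the kernel of that
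matrix, which has dimension at least $N-kM$, Eq.~(\ref{floor}) gives
$\psi^\dagger\mathsf n\psi\ge n_T(1-\max_jr_j)|\psi|^2$. By the min-max
principle, for $1\le k<N/M$,
\begin{equation}
\nu_{kM+1}\ge n_T\bigl(1-\max_j r_j\bigr).
\label{general}
\end{equation}
This holds for all couplings $c_{ij}$ and all choices of the $p_l$.

The simplest choice is $p_l=\sqrt{W^2+\Gamma^2}/2+i\bar\omega$ for
every $l$, where $\bar\omega$ is the center of the band. Then $r_j$ is
largest at the band edges, and
\begin{equation}
\nu_{kM+1}\ge n_T\left[1-
\left(\frac{\sqrt{W^2+\Gamma^2}-\Gamma}
{\sqrt{W^2+\Gamma^2}+\Gamma}\right)^{\!k}\,\right].
\label{simple}
\end{equation}
At $W=0$ we recover the fact that $N-M$ dark modes are not cooled.

For large $k$ it is better to spread the poles along the band. Put
\begin{equation}
E_k=k\ln k+\frac{\pi\Gamma k^2}{W},\qquad
h=\frac{1}{\pi}\sqrt{\frac{E_k}{2}} .
\end{equation}
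We may suppose $k-3>\sqrt{E_k}$, since otherwise the result,
Eq.~(\ref{ladder}), is trivial. Then $\delta=W/(k-1-2h)$ is positive.
Shift the origin of frequency so that the band is
$[(1+h)\delta,(k-h)\delta]$, and take $p_l=u_0+\Gamma/2+il\delta$ with
$u_0=\delta\ln k/2\pi$. Equation~(\ref{rj}) becomes
\begin{equation}
-\ln r_j=\int_{u_0}^{u_0+\Gamma}\!du\,
\sum_{l=1}^k\frac{2u}{(\omega_j-l\delta)^2+u^2}.
\end{equation}
If the sum ran over all integers $l$, it would equal
\begin{equation}
\frac{2\pi}{\delta}\,
\frac{\sinh(2\pi u/\delta)}
{\cosh(2\pi u/\delta)-\cos(2\pi\omega_j/\delta)},
\end{equation}
which is at least
$(2\pi/\delta)\tanh(\pi u_0/\delta)=(2\pi/\delta)(k-1)/(k+1)$. The
terms added on the two sides total at most
$2\sum_{l\ge1}2u/[(h+l)\delta]^2\le4u/(h\delta^2)$. Integrating over
$u$ and using $1/\delta\le k/W$, we find
\begin{align}
-\ln r_j&\ge\frac{2\pi\Gamma}{\delta}
\left[1-\frac{2}{k+1}-\frac{E_k}{\pi^2kh}\right]\nonumber\\
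&\ge\frac{2\pi\Gamma}{W}\left[k-3-2h-\frac{E_k}{\pi^2h}\right].
\end{align}
The last two terms subtract $(2\sqrt2/\pi)\sqrt{E_k}<\sqrt{E_k}$, so
\begin{equation}
\nu_{kM+1}\ge n_T\left\{1-
\exp\left[-\frac{2\pi\Gamma}{W}\bigl(k-3-\sqrt{E_k}\bigr)\right]\right\}.
\label{ladder}
\end{equation}
If the modes have different damping rates and bath occupations, the
same steps give Eq.~(\ref{ladder}) with the largest rate in $p_l$ and
$E_k$, and the smallest rate and occupation elsewhere.

To obtain the mean occupation, let $K=N/M$ and define
\begin{equation}
\eta=\frac{2\pi\Gamma K}{W},\qquad
\epsilon=\frac{4+\sqrt{K\ln K+\eta K/2}}{K},
\end{equation}
\begin{equation}
f(\eta)=\int_0^1(1-e^{-\eta\alpha})\,d\alpha
=1-\frac{1-e^{-\eta}}{\eta}.
\end{equation}
For $0<\alpha\le1$, the largest $k$ with $kM+1\le\lceil\alpha N\rceil$
satisfies $\alpha K-1\le k<K$. Equation~(\ref{ladder}) then gives
\begin{equation}
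\nu_{\lceil\alpha N\rceil}\ge
n_T\bigl[1-e^{-\eta(\alpha-\epsilon)}\bigr].
\label{profile}
\end{equation}
For $\epsilon<1$, integration over $\epsilon<\alpha\le1$ yields
$\bar n\ge n_T(1-\epsilon)f\bigl((1-\epsilon)\eta\bigr)$. Because $f$
is concave and $f(0)=0$, we conclude that for every controller, and at
every time,
\begin{equation}
\bar n\ge(1-\epsilon)^2\,n_T\,f(\eta).
\label{lower}
\end{equation}

For two modes and one port, the time-averaged problem can be solved
exactly. Write $B=c_1b_1+c_2b_2$ with real $c_j$ and $c_1^2+c_2^2=1$,
and let $D=c_2b_1-c_1b_2$ be the dark combination. These have
frequencies $\omega_B=c_1^2\omega_1+c_2^2\omega_2$ and
$\omega_D=c_2^2\omega_1+c_1^2\omega_2$. They exchange quanta with
coupling $J=c_1c_2(\omega_1-\omega_2)$, which we take to be positive.
Define
\begin{equation}
r=\frac{\sqrt{4J^2+\Gamma^2}-\Gamma}{\sqrt{4J^2+\Gamma^2}+\Gamma},
\quad\text{so that}\quad J=\frac{\Gamma\sqrt r}{1-r}.
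\label{rdef}
\end{equation}

The port signal is $y=\beta_B$, so the only nonzero element of $\Sigma$
is $\sigma=\Sigma_{DD}$. By Eq.~(\ref{ou}),
$\dot y+(\Gamma/2+i\omega_B)y=-iJ\beta_D+\xi_B$. This is an observation
of $\beta_D$ in white noise that is independent of the noise driving
$\beta_D$. The stationary error is therefore the positive root of the
Kalman-Bucy equation~\cite{kalman61}
\begin{equation}
\Gamma(n_T-\sigma)=\frac{J^2\sigma^2}{\Gamma n_T},
\end{equation}
namely $\sigma=n_T(1-r)$.

Let $n_B=\langle B^\dagger B\rangle$ and
$n_D'=\langle D^\dagger D\rangle-\sigma$. Equation~(\ref{floor}) says
that $n_D'\ge0$ and $|\langle D^\dagger B\rangle|^2\le n_Bn_D'$. Since
$D^\dagger D$ commutes with every operator in ${\cal L}_t$,
\begin{align}
\dot n_D'&=\Gamma(n_Tr-n_D')
+2J\,\mathrm{Im}\langle D^\dagger B\rangle\nonumber\\
&\ge\Gamma(n_Tr-n_D')-\frac{J}{\sqrt r}\,(n_B+rn_D')\nonumber\\
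&=\Gamma\left[n_Tr-\frac{n_B+n_D'}{1-r}\right].
\end{align}
Average this over $0\le t\le\tau$. Either $n_D'(\tau)/\tau\to0$ along
some sequence of times, or the average of $n_D'$ diverges. In both
cases the upper limit of the average of $n_B+n_D'$ is at least
$n_Tr(1-r)$. Adding $\sigma$, we find for the total occupation
\begin{equation}
(n_1+n_2)_{\rm av}\ge n_T(1-r^2).
\label{twolower}
\end{equation}

The right side approaches $2\Gamma n_T/J$ for $\Gamma\ll J$ and $n_T$
for $J\ll\Gamma$. For equal damping rates and bath occupations,
Eq.~(38) of \cite{darvishi26}, which uses a viscous damping model,
gives instead
$\Gamma(n_T-\frac12)/(\Gamma+\sqrt{\Gamma^2+J^2})$. When $n_T\gg1$ this
is half of Eq.~(\ref{twolower}) in both limits. Their argument also
uses the energy balance of the dark mode. The additional term here is
$\sigma$, the part of the dark motion that has not yet shown itself at
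the port.

We now turn to circuits that reach these limits, starting with one
port. As in \cite{wineland06}, the mechanical capacitance is part of a
tank circuit with frequency $\Omega_0$, linewidth
$\kappa=\Omega_0/Q_{\rm RF}$ and total capacitance $C$. We drive it at
$\Omega_0-\bar\omega$, producing a voltage amplitude $V_{\rm RF}$.
Small fluctuations $a$ of the tank field then exchange quanta with mode
$j$ at a rate that we write as $gc_j$, with $c_j$ real. For a
cantilever of effective mass $m$, gap $d$ and capacitance $C_c$, this
rate is the square root of the stored photon number times the shift of
$\Omega_0$ per zero-point displacement~\cite{aspelmeyer14}:
\begin{equation}
g^2c_j^2=\frac{\Omega_0C_c^2V_{\rm RF}^2}{16\,m\omega_jd^2C}.
\label{coupling}
\end{equation}
We also allow passive side resonators $a_l$, coupled to the tank at
rates $g_l$. In the frame of the drive, omitting the noise inputs,
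\begin{align}
\dot b_j&=-\lambda_jb_j-igc_ja,\nonumber\\
\dot a&=-(\kappa/2+i\bar\omega)a-igB-i\textstyle\sum_lg_la_l,\nonumber\\
\dot a_l&=-\mu_la_l-ig_la,\qquad \mathrm{Re}\,\mu_l>0 .
\label{circuit}
\end{align}
These equations define an admissible ${\cal L}_t$, so the statements
of optimality below involve no approximation beyond
Eq.~(\ref{master}). A physical circuit obeys them in the standard
linearized, resolved-sideband regime, where $\bar\omega$ is large
compared with all linewidths, couplings and frequency differences in
Eq.~(\ref{circuit})~\cite{aspelmeyer14}.

The system is stable, because every element is damped and the couplings
conserve quanta. With $\Lambda=\mathrm{diag}(\lambda_j)$, eliminating
the circuit gives the mechanical response matrix
\begin{align}
U(s)&=\bigl[s+\Lambda+cc^T/Z(s)\bigr]^{-1},\label{U}\\
Z(s)&=\frac{1}{g^2}\Bigl[s+\frac\kappa2+i\bar\omega
+\sum_l\frac{g_l^2}{s+\mu_l}\Bigr].
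\end{align}
Let $n_{\rm RF}$ be the thermal occupation of the circuit. The steady
state is linear in $n_T$ and $n_{\rm RF}$, and it is the equilibrium
state when they are equal. Hence
\begin{equation}
\mathsf n=n_{\rm RF}+(n_T-n_{\rm RF})P,\quad
P=\Gamma\!\int\!\frac{d\omega}{2\pi}\,UU^\dagger ,
\label{P}
\end{equation}
where $s=-i\omega$. For one mode and a broad tank,
$P=\Gamma/(\Gamma+\Gamma')$ with $\Gamma'=4g^2c_1^2/\kappa$, which is
the cooling factor of \cite{wineland06}. From here on we take
$n_{\rm RF}=0$; Eq.~(\ref{P}) gives the correction for a warm circuit.

We will take limits of $Z$ inside Eq.~(\ref{P}). On the imaginary axis
we always have $\|U\|\le2/\Gamma$. In addition, $\|U\|=O(1/|\omega|)$
uniformly over a family of circuits if $1/Z$ is uniformly bounded, or
if $\mathrm{Im}(1/Z)$ has the sign of $\mathrm{Im}\,s$ beyond a fixed
$|\omega|$. In either case dominated convergence applies. In
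particular, letting $\kappa\to\infty$ with $R=\kappa/2g^2$ and
$w_l=g_l^2/g^2$ fixed, so that $|1/Z|\le1/R$, we can approach
\begin{equation}
Z(s)=R+\sum_l\frac{w_l}{s+\mu_l}.
\label{Zbroad}
\end{equation}

For two modes one side resonator suffices. Let $R\to0$, which is
covered by the sign condition just given. With
$s_D=s+\Gamma/2+i\omega_D$, choose $w_1=r/(1-r)$ and fix $\mu_1$ by
\begin{equation}
\frac1Z=\frac{1-r}{r}\,s_D+\frac{2\Gamma}{1-r}+i(\omega_D-\omega_B).
\label{Ztwo}
\end{equation}
This has $\mathrm{Re}\,\mu_1>0$, as required. In the basis $(B,D)$, and
with $\gamma=J\sqrt r$,
\begin{equation}
U=\frac{1}{(s_D+\gamma)^2}
\begin{pmatrix} rs_D&-iJr\\ -iJr& s_D+2\gamma\end{pmatrix}.
\end{equation}
Setting $\bar\gamma=\gamma+\Gamma/2$ and doing the integral in
Eq.~(\ref{P}), we get
\begin{align}
\mathrm{Tr}\,P=\frac{\Gamma}{4\bar\gamma^3}\bigl[&(1+r^2)\bar\gamma^2
+(\bar\gamma+\gamma)^2\nonumber\\
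&+r^2\Gamma^2/4+2J^2r^2\bigr].
\end{align}
By Eq.~(\ref{rdef}), $\bar\gamma=\Gamma(1+r)/[2(1-r)]$ and the bracket
equals $\Gamma^2(1+r)^4/[2(1-r)^2]$. Thus $\mathrm{Tr}\,P=1-r^2$, and
the right side of Eq.~(\ref{twolower}) is the exact infimum over all
controllers. For $\Gamma\ll J$ the first term of Eq.~(\ref{Ztwo}) drops
out. The optimum is then a slightly detuned tank that damps the mode
$B$ at the rate $\Gamma'=4J$.

For $N$ modes, take $c_j=1$ and equally spaced frequencies
$\omega_j=\omega_0+j\Delta$, with $\Delta=W/N$. An infinite comb of
this kind acts as a delay line with round-trip time $t_H=2\pi/\Delta$,
and it can be impedance matched, as is done in quantum
memories~\cite{afzelius10}. We let the circuit supply the teeth that
the mechanical comb lacks. In Eq.~(\ref{Zbroad}) we set $R=\pi/\Delta$,
$w_l=1$ and $\mu_l=\lambda_0+il\Delta$, where
$\lambda_0=\Gamma/2+i\omega_0$ and $l$ runs over the integers
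$|l|\le L$ other than $1,\dots,N$. Let
$G(s)=\sum_jc_j^2/(s+\lambda_j)$. As $L\to\infty$,
\begin{equation}
Z+G\to\frac{\pi}{\Delta}
\left[1+\coth\frac{\pi(s+\lambda_0)}{\Delta}\right]
=\frac{t_H}{1-\zeta},
\end{equation}
where $\zeta=e^{-(s+\lambda_0)t_H}$. Inverting the rank-one
perturbation in Eq.~(\ref{U}) gives
\begin{equation}
U_{jj'}(s)=\frac{\delta_{jj'}}{s+\lambda_j}
-\frac{1-\zeta}{t_H(s+\lambda_j)(s+\lambda_{j'})}.
\end{equation}
The corresponding impulse response vanishes for $t>t_H$. For $t<t_H$
its diagonal elements are $(1-t/t_H)e^{-\lambda_jt}$, and the others
are $(e^{-\lambda_{j'}t}-e^{-\lambda_jt})/[2\pi i(j'-j)]$. Both cases
are contained in
\begin{equation}
U_{jj'}(t)=e^{-\lambda_{j'}t}\,\frac{1}{t_H}
\int_t^{t_H}e^{i(j'-j)\Delta\theta}\,d\theta .
\end{equation}
Apart from the exponential prefactor, these are Fourier coefficients of
a function that equals one on $(t,t_H)$ and zero on $(0,t)$. Bessel's
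inequality gives
$\sum_{j'}|U_{jj'}(t)|^2\le e^{-\Gamma t}(1-t/t_H)$. Since
$\Gamma t_H=\eta$, every mode has
\begin{equation}
P_{jj}\le\Gamma\int_0^{t_H}e^{-\Gamma t}
\Bigl(1-\frac{t}{t_H}\Bigr)dt=f(\eta).
\label{upper}
\end{equation}

With $M$ ports and integer $K$, we give each port its own comb of $K$
modes. Let $\bar n_{\rm opt}$ be the infimum of $\bar n$ over all
controllers, all couplings and all placements of the frequencies in the
band. For $\epsilon<1$, Eqs.~(\ref{lower}) and (\ref{upper}) give our
main result,
\begin{equation}
(1-\epsilon)^2f(\eta)\le\frac{\bar n_{\rm opt}}{n_T}\le f(\eta),
\qquad \eta=\frac{2\pi\Gamma N}{MW}.
\label{main}
\end{equation}
For bounded $\eta$, however small, $\epsilon=O(\sqrt{\ln K/K})$. The
left side holds at every instant, while the right side is approached in
a steady state. For large $K$, then, pulses, feedback, squeezing and
nonlinear elements offer no advantage over a passive circuit. For
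$K\gg1$ and $n_T\gg1$, a mean occupation below one is possible, to
leading order, if and only if
\begin{equation}
MW>\pi\Gamma n_TN .
\end{equation}
The factor $1-e^{-\eta}$ in $f$ has the form of Fano's limit on
broadband matching~\cite{fano50}. That limit concerns passive linear
networks, whereas Eq.~(\ref{lower}) assumes neither passivity nor
linearity.

A large bank of narrow side resonators would be inconvenient, so it is
useful to know how much is lost by omitting all of them. On the
imaginary axis, Eq.~(\ref{U}) implies
$U+U^\dagger=U[\Gamma+2\,\mathrm{Re}(1/Z)cc^T]U^\dagger$, and the
integral of the left side over $d\omega/2\pi$ is the identity matrix.
We also have $Uc=(s+\Lambda)^{-1}c\,Z/(Z+G)$ and
$|(s+\Lambda)^{-1}c|^2=2\,\mathrm{Re}\,G/\Gamma$. Taking the trace,
\begin{equation}
\frac{\bar n}{n_T}=1-\frac{1}{\eta W}\int{\cal T}\,d\omega,\quad
{\cal T}=\frac{4\,\mathrm{Re}\,Z\;\mathrm{Re}\,G}{|Z+G|^2}\ge0 .
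\label{landauer}
\end{equation}

Keep the same mechanical comb with one port, and let $N\to\infty$ at
fixed $\eta$. Write $v=2(\omega-\bar\omega)/W$ and
$\ell=\ln[(1+v)/(1-v)]$. The function $G$ is the infinite comb minus
the missing teeth, whose sum tends to an integral. Uniformly on closed
subintervals of $|v|<1$,
\begin{equation}
\frac{\Delta}{\pi}\,G=\frac{1+\zeta}{1-\zeta}+\frac{i\ell}{\pi}+o(1).
\end{equation}
We choose $g^2=W^2/6N$ and $\kappa=\pi zW/3$, where $z$ is a constant
to be fixed. Then $\Delta Z/\pi=z-3iv/\pi$, so the reactance of the
tank cancels most of the logarithm. With
$\tilde z=z+i(\ell-3v)/\pi$ and
${\cal T}_0=1-|\zeta|^2=1-e^{-\eta}$,
\begin{equation}
{\cal T}=\frac{4z{\cal T}_0}{|\tilde z+1-(\tilde z-1)\zeta|^2}+o(1).
\end{equation}
The phase of $\zeta$ turns $N$ times across the band, so in the limit
we may average over it. The average is
${\cal T}_0/(1+\chi{\cal T}_0)\ge{\cal T}_0-\chi{\cal T}_0^2$, where
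$\chi=|\tilde z-1|^2/4z$.

We insert this in Eq.~(\ref{landauer}) and discard the positive
contribution to the integral from outside the band. Since
$\eta=-\ln(1-{\cal T}_0)$, we have
${\cal T}_0^2\le2(\eta-{\cal T}_0)=2\eta f(\eta)$, and therefore
\begin{equation}
\limsup_{N\to\infty}\frac{\bar n}{n_Tf(\eta)}\le
\langle1+2\chi\rangle=\frac{1+\langle|\tilde z|^2\rangle}{2z}.
\end{equation}
Here the brackets denote an average over $|v|<1$. From
$\langle\ell^2\rangle=\pi^2/3$, $\langle v\ell\rangle=1$ and
$\langle v^2\rangle=1/3$, the right side is
$(z^2+4/3-3/\pi^2)/2z$. Its minimum is
\begin{equation}
\sqrt{4/3-3/\pi^2}\simeq1.0146,
\end{equation}
reached when $z$ has this same value. A single tank with
$\kappa\simeq1.06\,W$ and $g=W/\sqrt{6N}$ is thus asymptotically within
1.5\% of the best that any one-port controller can do.

For a sense of the magnitudes, take the smaller cantilever of
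\cite{wineland06}. It has $\bar\omega/2\pi=13.5$~MHz,
$\Gamma=2500~\mathrm{s}^{-1}$, $m=5.24\times10^{-14}$~kg,
$d=0.1~\mu$m and $C_c=2.66$~fF. At 50~mK, $n_T\simeq77$, and
$n_{\rm RF}$ is negligible for $\Omega_0/2\pi=25$~GHz. The single-mode
estimate of \cite{wineland06} predicts less than one quantum. If two
such cantilevers are coupled equally to one circuit,
Eq.~(\ref{twolower}) shows that their mean occupation can be held below
one if and only if their frequencies differ by more than about 60~kHz.

Next take $N=100$ of them, spread over $W/2\pi=1$~MHz and sharing one
port. Then $\eta=0.25$ and $\epsilon\simeq0.26$. No controller can
reach $\bar n<4.8$, whatever its power, while for equal spacing the
ideal matched circuit gives $\bar n<8.9$. With 0.1~pF of fixed
capacitance, so that $C=0.366$~pF, the single-tank design calls for
$Q_{\rm RF}\simeq2.4\times10^4$ and $g/2\pi\simeq41$~kHz. By
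Eq.~(\ref{coupling}) this requires $V_{\rm RF}\simeq0.12$~V. Dividing
the cantilevers among ten matched ports reduces $\eta$ to $0.025$ and
gives $\bar n<0.96$.

The bound also applies to one cantilever with an electrode at its tip.
Near the $j$th flexural overtone the mode spacing is about
$2\omega_j/j$. A group of $K$ neighboring overtones with $1\ll K\ll j$
and quality factor $Q_c$ therefore cannot be cooled, on average and to
leading order, below $n_Tf(\pi j/Q_c)$.

Some cases remain to be explored. Equation~(\ref{main}) leaves a gap at
moderate $N/M$. For a given irregular spectrum the optimum may also lie
well above it, and Eq.~(\ref{general}) can then be applied to each
cluster of modes. We have assumed harmonic modes, Markovian intrinsic
damping and fixed ports. In an array, the last assumption holds to
first order in the displacements, with static frequency shifts absorbed
into the $\omega_j$. Static exchange of phonons between
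cantilevers~\cite{lai20} only redefines the normal modes and their
bandwidth, so the bound still applies to it. Modulating individual
frequencies or couplings in time, on the other hand, amounts to adding
ports. For a given set of harmonic modes and baths, adding ports is the
only way to go below the limits found here.

\end{document}
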